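\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title[Convex presentations and the Pl\"ucker relation]{Convex presentations in genus two and the Pl\"ucker relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no computer calculation, of the Leli\`evre--Weiss classification of the surfaces in $\HH(2)$ having no convex, or no strictly convex, presentation. The Pl\"ucker relation among the edges of an octagon reduces the problem to one quadratic Diophantine equation, which is solved by hand. The same method also proves their theorem on $\HH(1,1)$.
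\end{abstract}

\maketitle

A \emph{convex presentation} of a translation surface is a convex polygon from which the surface is obtained by gluing edges in pairs by translations. It is \emph{strictly convex} if all of its angles are smaller than $\pi$. Veech \cite{V2} discovered that some surfaces have no convex presentation, and observed that this property is invariant under $G=\SL_2(\R)$. Leli\`evre and Weiss \cite{LW} then found all such surfaces in the stratum $\HH(2)$.

Their answer uses the description of the lattice surfaces in $\HH(2)$ due to Calta \cite{Ca} and McMullen \cite{M1,M2}. Up to scaling, there is one $G$-orbit of these for each discriminant $D\ge5$, $D\equiv0,1 \bmod 4$, except that for $9<D\equiv1\bmod 8$ there are two, written $D_0$ and $D_1$ according to their spin. Our main purpose is to give a simple proof of the following.

\begin{thm}[Leli\`evre--Weiss]\label{thm: main}
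A surface in $\HH(2)$ has no strictly convex presentation if and only if it is a lattice surface in one of the orbits
\begin{equation}\label{eq: list}
5,\ 9,\ 12,\ 16,\ 17_1,\ 21,\ 25_0,\ 25_1,\ 32,\ 36,\ 41_0,\ 45,\ 49_1,\ 64,\ 77,\ 81_1 .
\end{equation}
It has no convex presentation if and only if it lies in one of the orbits
\begin{equation}\label{eq: list2}
5,\ 12,\ 17_1,\ 21,\ 32,\ 41_0,\ 45,\ 77 .
\end{equation}
\end{thm}

The method also gives the companion result of \cite{LW}. Write $\EE_D$ for the locus of eigenforms of discriminant $D$ in $\HH(1,1)$, where $D\ge4$ and $D\equiv 0,1\bmod 4$, and put $\EE_{4,9,16}=\EE_4\cup\EE_9\cup\EE_{16}$. A surface is \emph{arithmetic} if it covers a torus with one branch point.

\begin{thm}[Leli\`evre--Weiss]\label{thm: H11}
Let $Z\subset\HH(1,1)$ be the set of surfaces with no strictly convex presentation. Then:
\begin{enumerate}
\item[(i)] $Z$ contains $\EE_{4,9,16}$.
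\item[(ii)] $Z$ does not contain $\EE_D$ when $D\notin\{4,9,16\}$.
\item[(iii)] All surfaces in $Z\smallsetminus\EE_{4,9,16}$ are arithmetic.
\item[(iv)] They form finitely many $G$-orbits.
\item[(v)] Each of $\EE_4,\EE_9,\EE_{16}$ contains non-lattice surfaces with no convex presentation.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm: main} in \cite{LW}, which is the only earlier one we know, starts from a cylinder decomposition, builds an octagon from a first return map, and tests it for convexity. This is done by explicit estimates for $D\ge200$, and by a computer enumeration of prototypes for $D<200$. In particular, the list \eqref{eq: list} is the output of a program.

We start from the octagon instead. Let $v_1,\dots,v_4$ be consecutive edge vectors. Strict convexity says that the six numbers $v_i\wedge v_j$, $i<j$, are positive. The eigenform condition says that, after scaling, each is an integer plus or minus one real number $t$. The Pl\"ucker relation among the six numbers then becomes
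\[
D=(a+b+c+x+y)^2+4(xy-ac),\qquad xy>ac,
\]
in coprime non-negative integers. This equation has an obvious solution unless $D$ has the form $m^2$ or $m^2-4$, and obvious solutions of both spins unless $D$ has the form $m^2$ or $m^2-8$. That accounts for the shape of \eqref{eq: list}, and a few more explicit solutions complete the classification. The proof of Theorem \ref{thm: main} occupies \S\S\ref{sec: general}--\ref{sec: proof}. Theorem \ref{thm: H11} is treated separately in \S\ref{sec: H11}.

Several ingredients come from earlier work. The reduction to lattice surfaces, by McMullen's theorem on orbit closures, is that of \cite{LW}. So is the use of one-cylinder surfaces for square $D$; their existence is due to \cite{HL,M2}, although we verify it directly. Proposition \ref{prop: eigenform} is a form of Humbert's singular relation \cite{Hu} and of McMullen's description of eigenforms by their periods \cite{M4}. It is close to the equations which Calta \cite{Ca} derives from the invariant of Kenyon and Smillie \cite{KS}. In \S\ref{sec: H11}, the inscribed pentagon, the splitting of an octagon into a decagon, the perturbation of the relative period, and the deduction of (iii) and (iv) are all ideas of \cite{LW}.

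\section{Remarks on convex polygons}\label{sec: general}

A \emph{side} of a convex polygon is a maximal segment in its boundary. In a convex presentation each side is a union of edges, and is glued to the opposite side by an interval exchange. As in \cite{LW}, adjacent edges of a side which are glued by the same translation are counted as one edge. We do not assume that the vertices are singularities.

Call a convex presentation \emph{standard} if it has $2k$ edges and the $i$th edge is glued to the $(i+k)$th. Its edge vectors, in counterclockwise order, are then $v_1,\dots,v_k,-v_1,\dots,-v_k$. The vertices are identified to one point when $k$ is even. When $k$ is odd they are identified alternately to two points, which the central symmetry exchanges. So the surface is in $\HH(2)$ exactly when $k=4$, and in $\HH(1,1)$ exactly when $k=5$.

A strictly convex presentation is standard, since each side is a single edge. Vectors $v_1,\dots,v_k$ define one if and only if
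\begin{equation}\label{eq: positive}
v_i\wedge v_j>0\qquad(1\le i<j\le k),
\end{equation}
where $\wedge$ is the determinant. The $v_i$ are local coordinates on the stratum. Hence in each of $\HH(2)$ and $\HH(1,1)$, the surfaces with a strictly convex presentation form a nonempty open $G$-invariant set.

Orient the edges $e_i$ of a convex presentation counterclockwise. Let $\gamma_i$ be the chord from the midpoint of $e_i$ to the midpoint of the edge glued to it. On the surface $\gamma_i$ is a simple closed geodesic. It crosses $e_i$ once, with $e_i\cdot\gamma_i=1$, and meets no other edge. In a standard presentation, with indices mod $2k$, we have in homology relative to the vertices
\begin{equation}\label{eq: chords}
e_{i+k}=-e_i,\qquad \gamma_i=e_{i+1}+\dots+e_{i+k-1}.
\end{equation}

The next statement is needed only for presentations which are not strictly convex.

\begin{prop}\label{prop: standard}
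Suppose that in every direction, any two $1$-cycles on $M$ made of segments in that direction have intersection number zero. Then every convex presentation of $M$ is standard.
\end{prop}

\begin{proof}
Rotate the polygon so that a given side is at the bottom, and number its edges $1,\dots,p$ from left to right. For $i<j$, the number $\gamma_i\cdot\gamma_j$ is $1$ if the gluing reverses the order of edges $i$ and $j$, and $0$ otherwise. The class $\gamma_i-\gamma_j$ is represented by two horizontal segments, one on the bottom side and one on the top. Thus $(\gamma_i-\gamma_j)\cdot(\gamma_j-\gamma_l)=0$, that is, $\gamma_i\cdot\gamma_l=\gamma_i\cdot\gamma_j+\gamma_j\cdot\gamma_l$. It follows that
\[
\gamma_i\cdot\gamma_l=\sum_{i\le j<l}\gamma_j\cdot\gamma_{j+1}\qquad(i<l).
\]
Taking $i=1$ and $l=p$ shows that at most one pair $j,j+1$ is reversed. If none is, the side is a single edge. If one is, the formula shows that the gluing interchanges the blocks $\{1,\dots,j\}$ and $\{j+1,\dots,p\}$ and preserves the order within each. The side then consists of two edges, which are interchanged. In both cases the edges of the side are glued to those of the opposite side in the same counterclockwise order. So the presentation is standard.
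\end{proof}

\section{Eigenforms in genus two}\label{sec: genus 2}

Let $M$ have genus two. Put $H=H_1(M;\Z)$, and let $\hol:H\to\R^2$ be the period map. The surface $M$ is an \emph{eigenform of discriminant $D>0$} if there is an endomorphism $T$ of $H$, self-adjoint for the intersection form, such that:
\begin{itemize}
\item $\hol\circ\, T=\lambda\hol$ for a real number $\lambda$;
\item the minimal polynomial of $T$ is quadratic, of discriminant $D$;
\item $T$ is not congruent to a scalar modulo any prime.
\end{itemize}
This is the usual definition by real multiplication on the Jacobian, written in terms of homology, with $T$ a generator of the order; see \cite{M1,M4}.

Suppose that $M\in\HH(2)$ is an eigenform with $D\equiv1\bmod8$. Let $f>0$ be the conductor, so that $D/f^2$ is a square-free integer. Replacing $T$ by $\pm T$ plus an integer, we may arrange that $\lambda=(f+\sqrt D)/2$ and that the other eigenvalue is $(f-\sqrt D)/2$. The flat structure defines a function $q:H/2H\to\Z/2$, whose value on a simple closed curve is its winding number plus one. It satisfies $q(\alpha+\beta)=q(\alpha)+q(\beta)+\alpha\cdot\beta$. The \emph{spin} of $M$ is the Arf invariant of the restriction of $q$ to the image of $T$ in $H/2H$ \cite[\S5]{M2}. Recall that the Arf invariant of a symplectic plane with basis $\alpha,\beta$ is $q(\alpha)q(\beta)$, and that it is additive over orthogonal sums.

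The following is the only substantial outside input to Theorem \ref{thm: main}. Here and below, orbits are taken up to scaling.

\begin{thm}[Calta \cite{Ca}, McMullen \cite{M1,M2,M4}]\label{thm: McMullen}
The lattice surfaces in $\HH(2)$ are the eigenforms, and all other surfaces in $\HH(2)$ have dense orbits. The discriminants which occur are the $D\ge5$ with $D\equiv0,1\bmod4$. The eigenforms of discriminant $D$ form one orbit, unless $9<D\equiv1\bmod8$, when they form one orbit of each spin.
\end{thm}

There are two natural skew forms on $H$:
\[
J(\alpha,\beta)=\alpha\cdot\beta,\qquad \Omega(\alpha,\beta)=\hol(\alpha)\wedge\hol(\beta).
\]
Call a skew form on $H$ \emph{primitive} if it is integral and is not congruent to a multiple of $J$ modulo any prime.

\begin{prop}\label{prop: eigenform}
A genus two surface, scaled to have area $\sqrt D$, is an eigenform of discriminant $D$ if and only if
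\begin{equation}\label{eq: eigenform}
\Omega=N+tJ\qquad\text{with $N$ primitive and $t\in\R$}.
\end{equation}
In that case one may define $T$ by $N(\alpha,\beta)=T\alpha\cdot\beta$, and its eigenvalues are $\lambda=\sqrt D-t$ and $-t$. In particular $t$ is an integer if $D$ is a square, and is irrational otherwise.
\end{prop}

\begin{proof}
Let $\xi,\eta\in H\otimes\R$ be Poincar\'e dual to the two coordinates of $\hol$, and let $U$ be their span. Then $\xi\cdot\eta=\area(M)=\sqrt D$, so $H\otimes\R=U\oplus U^\perp$, with $U^\perp=\ker\hol$. Let $\Pi$ be the projection onto $U$. Since $\Omega(\xi,\eta)=(\xi\cdot\eta)^2$, we have $\Omega(\alpha,\beta)=\sqrt D\;\Pi\alpha\cdot\beta$.

As $J$ is unimodular, the formula $N(\alpha,\beta)=T\alpha\cdot\beta$ matches primitive forms with self-adjoint endomorphisms of $H$ which are not scalar modulo any prime. Under this matching \eqref{eq: eigenform} reads $T=\sqrt D\,\Pi-t$. Such a $T$ has the stated eigenvalues and satisfies the definition of an eigenform. Conversely, a $T$ as in the definition preserves $\ker\hol=U^\perp$, and hence $U$. A self-adjoint map of a symplectic plane is scalar, so $T$ is scalar on $U$ and on $U^\perp$. The two scalars differ by $\pm\sqrt D$, so one of $\pm T$ has the form $\sqrt D\,\Pi-t$.

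Finally, $-t$ is a root of a monic integral quadratic polynomial of discriminant $D$, which gives the last assertion.
\end{proof}

\section{The equation of an octagon}\label{sec: octagon}

Let $M$ be given by a standard octagon. Then $e_1,\dots,e_4$ is a basis of $H$. From \eqref{eq: chords} we get $e_i=-\gamma_{i+1}+\gamma_{i+2}-\gamma_{i+3}$, so in this basis
\begin{equation}\label{eq: J}
J_{12}=J_{23}=J_{34}=J_{14}=1,\qquad J_{13}=J_{24}=-1 .
\end{equation}
The octagon is a Minkowski sum of four segments, and its area is $\sum_{i<j}v_i\wedge v_j$. Therefore, if \eqref{eq: eigenform} holds, $M$ is an eigenform whose discriminant is given by
\begin{equation}\label{eq: area}
\sqrt D=s+2t,\qquad\text{where } s=\sum_{i<j}N_{ij}.
\end{equation}

\begin{prop}\label{prop: spin}
In this situation suppose $D\equiv1\bmod8$. Let $\delta=1$ if some row of the matrix $(N_{ij})$ has three odd entries, and $\delta=0$ otherwise. Then the spin of $M$ is
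\begin{equation}\label{eq: spin}
\frac{s-f}{2}+1+\delta \pmod 2 .
\end{equation}
\end{prop}

\begin{proof}
We work in $H/2H$. The curves $\gamma_1,\dots,\gamma_4$ form a basis. They have winding number zero, and any two cross once. So on a sum of $j$ of them $q$ takes the value $j+\binom j2$, which is $1,1,0,0$ for $j=1,2,3,4$. Thus $q=1$ on ten of the sixteen vectors, and $\Arf(q)=1$.

By \eqref{eq: area}, the map $T$ of Proposition \ref{prop: eigenform} has eigenvalues $\lambda=(s+\sqrt D)/2$ and $(s-\sqrt D)/2$. Their sum is odd and their product is even. So modulo $2$, $T$ is a non-scalar self-adjoint idempotent, and $H/2H$ is the orthogonal sum of the symplectic planes $\im T$ and $\im(T+1)$. Their Arf invariants add up to $1$. The spin is computed from $T-(s-f)/2$, so it equals $(s-f)/2+\Arf(q|_{\im T})$.

The plane $\im T$ is spanned by the vectors $Te_i=\sum_jN_{ij}\gamma_j$. Its Arf invariant is $0$ exactly when $q$ vanishes on a nonzero one among them. Since $N_{ii}=0$, this happens exactly when $\delta=1$.
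\end{proof}

By a \emph{solution for $D$} we mean five non-negative integers $a,b,c,x,y$, with greatest common divisor $1$, such that
\begin{equation}\label{eq: main}
D=s^2+4n,\qquad s=a+b+c+x+y,\qquad n=xy-ac>0 .
\end{equation}
For a solution, put $\delta=1$ if $aby$ or $bcx$ is odd, and $\delta=0$ otherwise.

\begin{prop}\label{prop: equation}
Some eigenform of discriminant $D$ in $\HH(2)$ has a strictly convex presentation if and only if there is a solution for $D$. If $D\equiv1\bmod8$, the spins of such eigenforms are exactly the values of \eqref{eq: spin} on the solutions.
\end{prop}

\begin{proof}
Take a strictly convex octagon of area $\sqrt D$ which presents an eigenform of discriminant $D$. Shifting the labels of the edges permutes the four numbers $v_1\wedge v_2$, $v_2\wedge v_3$, $v_3\wedge v_4$, $v_1\wedge v_4$ cyclically, so we may assume that the last is the smallest. Subtracting an integer multiple of $J$ from $N$, we may assume $N_{14}=0$. By \eqref{eq: J}, equation \eqref{eq: eigenform} then says that
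\begin{equation}\label{eq: wedges}
\begin{aligned}
v_1\wedge v_2&=a+t, & v_2\wedge v_3&=b+t, & v_3\wedge v_4&=c+t,\\
v_1\wedge v_3&=x-t, & v_2\wedge v_4&=y-t, & v_1\wedge v_4&=t,
\end{aligned}
\end{equation}
with integers $a,b,c,x,y$. Primitivity of $N$ means that their greatest common divisor is $1$. We have $a,b,c\ge0$ by the choice of labels, and $t,x,y>0$ by \eqref{eq: positive}. The Pl\"ucker relation
\[
(v_1\wedge v_3)(v_2\wedge v_4)=(v_1\wedge v_2)(v_3\wedge v_4)+(v_2\wedge v_3)(v_1\wedge v_4)
\]
becomes $t^2+st=n$. Hence $n>0$, and $D=(s+2t)^2=s^2+4n$ by \eqref{eq: area}.

Conversely, given a solution, let $t$ be the positive root of $t^2+st=n$. Then $(x+y)t<n\le xy$, so $t<\min(x,y)$. The six right-hand sides in \eqref{eq: wedges} are therefore positive, and they satisfy the Pl\"ucker relation. Choose $v_1,v_2$ with $v_1\wedge v_2=a+t$, and determine $v_3,v_4$ by their products with $v_1,v_2$. The relation then gives $v_3\wedge v_4=c+t$. These vectors define a strictly convex octagon of area $s+2t=\sqrt D$, which satisfies \eqref{eq: eigenform}.

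Since $N_{14}=0$, only the second and third rows of $N$ can have three odd entries. Their off-diagonal entries are $-a,b,y$ and $-x,-b,c$. So the two definitions of $\delta$ agree, and Proposition \ref{prop: spin} gives the spin.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

Given a discriminant $D\ge5$, from now on let $s$ be the largest integer with $s<\sqrt D$ and $s\equiv D\bmod 2$. Then
\[
D=s^2+4n,\qquad 1\le n\le s+1 .
\]
The exceptional values turn out to be
\begin{equation}\label{eq: none}
\begin{array}{c|ccccccccccc}
D&5&9&12&16&21&25&32&36&45&64&77\\ \hline
s&1&1&2&2&3&3&4&4&5&6&7\\
n&1&2&2&3&3&4&4&5&5&7&7
\end{array}
\end{equation}
and
\begin{equation}\label{eq: one}
\begin{array}{c|cccc}
D&17&41&49&81\\ \hline
s&3&5&5&7\\
n&2&4&6&8\\
f&1&1&7&9
\end{array}
\end{equation}

\begin{prop}\label{prop: solutions}
For $D$ in \eqref{eq: none} there is no solution. For $D$ in \eqref{eq: one} there are solutions, and all of them have the listed value of $s$ and $\delta=0$. Every other $D$ has a solution, and if $D\equiv1\bmod8$ it has solutions with the same $s$ and both values of $\delta$.
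\end{prop}

\begin{proof}
\emph{Existence.} We look for $(x,y,a,c)$ with $xy-ac=n$ whose \emph{weight} $x+y+a+c$ is at most $s$, and we let $b$ be $s$ minus the weight. The condition on the greatest common divisor needs checking only when no entry equals $1$.

First suppose $D\not\equiv1\bmod8$.
\begin{itemize}
\item If $n<s$, take $(n,1,0,0)$.
\item If $n\ge s$ and $n$ is even, then $s$ is even, so $n=s$. Take $(n/2,2,1,0)$, which works for $s\ge6$. This leaves $D=12,32$.
\item If $n\ge s$ and $n$ is odd, take $((n+1)/2,2,1,1)$. Its weight is $(n+9)/2$, so it works for $s\ge9$. For $(s,n)=(8,9)$ take $(3,3,0,0)$, with $b=2$. This leaves $n\le7$, that is, $D=5,16,21,36,45,64,77$.
\end{itemize}

Now suppose $D\equiv1\bmod8$, so that $s$ is odd and $n$ is even. To get $\delta=0$, take $(n/2,2,0,0)$. The greatest common divisor divides both $2$ and $s$, and the weight $n/2+2$ is at most $s$ unless $D=9,25$.

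To get $\delta=1$ it is enough to have $a=1$ and $y$ odd. Indeed, $x\equiv c\bmod2$ then follows because $n$ is even, so the weight is even and $b$ is odd.
\begin{itemize}
\item If $n\ge12$, write $n=3x-c$ with $0\le c\le2$ and take $(x,3,1,c)$. Its weight is at most $(n+2)/3+6\le n-1\le s$.
\item For $n=2,4,6,8,10$ take, respectively,
\[
(2,1,1,0),\quad(4,1,1,0),\quad(2,3,1,0),\quad(3,3,1,1),\quad(2,5,1,0).
\]
The weights are $4,6,6,8,8$. Since $s\ge n-1$, this leaves $D=9,17,25,41,49,81$.
\end{itemize}

\emph{Non-existence.} Let $D$ be in \eqref{eq: none} or \eqref{eq: one}, so that $s\le7$ and $n\ge s-1$. Consider any solution for $D$, and let $s'\ge2$ be the sum of its entries. Since $4xy\le s'^2$, we have $s'^2<D\le2s'^2$. If $s'\ne s$, then $s'\le s-2$, so $s\ge4$ and
\[
s^2+4(s-1)\le D\le2(s-2)^2 .
\]
This is false for $4\le s\le7$. Hence $s'=s$ and $xy-ac=n$.

If $a+b+c\ge2$, then $s\ge4$ and $s-1\le n\le xy\le(s-2)^2/4$. This forces $(s,n)=(7,6)$, which is in neither table. So $a+b+c\le1$, and consequently $\delta=0$ and $xy=n$. This settles \eqref{eq: one}.

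In \eqref{eq: none} we have $n\ge s$, and $n$ is $1$, $4$ or a prime. If $n\ne4$, then $x+y=n+1>s$, which is impossible. If $n=4$, then $s\le4$ forces $x=y=2$ and $a=b=c=0$, and the greatest common divisor is $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The surfaces with a strictly convex presentation form a nonempty open $G$-invariant set, which therefore contains every dense orbit. By Theorem \ref{thm: McMullen} only the eigenforms remain, and their orbits are determined by discriminant and spin. By Propositions \ref{prop: equation} and \ref{prop: solutions}, the orbits with no strictly convex presentation are all those with $D$ in \eqref{eq: none}, together with the orbit of spin $(s-f)/2$ for each $D$ in \eqref{eq: one}. The latter are $17_1,41_0,49_1,81_1$. This gives \eqref{eq: list}.

The list \eqref{eq: list2} consists of the non-squares in \eqref{eq: list}. So it remains to show that convex presentations always exist when $D$ is a square, and are always strictly convex when it is not.

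Let $D=d^2$ with $d\ge3$. Consider the standard octagon, in the shape of a rectangle, with $v_i=(l_i,0)$ for $i\le3$ and $v_4=(0,1)$, where $(l_1,l_2,l_3)=(1,1,d-2)$. The form $\Omega$ is integral, and it is primitive because $\Omega_{12}=0$ and $\Omega_{14}=1$. So \eqref{eq: eigenform} holds with $t=0$ and $s=d$, and the discriminant is $d^2$. For odd $d\ge5$ the same is true of $(l_1,l_2,l_3)=(1,2,d-3)$. The two choices then have $\delta=1$ and $\delta=0$, so both spins occur by Proposition \ref{prop: spin}.

If $D$ is not a square, then $t$ is irrational. By \eqref{eq: eigenform}, two classes in $H$ with parallel periods then have intersection number zero. Proposition \ref{prop: standard} shows that any convex presentation is a standard octagon. By \eqref{eq: J} its consecutive edges have nonzero intersection number, so they are not parallel, and the octagon is strictly convex.
\end{proof}

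\section{Proof of Theorem \ref{thm: H11}}\label{sec: H11}

We use the same dynamical input as \cite{LW}.

\begin{thm}[McMullen \cite{M3,M4}; Eskin--Mirzakhani--Mohammadi \cite{EMM}]\label{thm: dynamics}
Each $\EE_D$ is nonempty, closed and $G$-invariant. An orbit closure in $\HH(1,1)$ is the whole stratum, a locus $\EE_D$, the orbit of the regular decagon, or the orbit of an arithmetic surface. Every closed $G$-invariant set is a finite union of orbit closures.
\end{thm}

In a standard decagon, put $w_i=e_{2i-1}+e_{2i}\in H$ for $i\in\Z/5$. These are the sides of an inscribed pentagon. By \eqref{eq: chords} we have $w_i=\gamma_{2i-1}-\gamma_{2i}$, whence $w_i\cdot w_{i+1}=0$ and $w_{i-1}\cdot w_{i+1}=1$. Set
\[
m_i=\Omega(w_i,w_{i+1}),\qquad r_i=\Omega(w_{i-1},w_{i+1}).
\]
The pairs $(w_1,w_3)$ and $(w_2,w_3+w_4)$ form a symplectic basis of $H$. Computing the area in this basis and in its cyclic shifts gives
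\begin{equation}\label{eq: area decagon}
\area(M)=r_i+m_i+r_{i+1}\qquad\text{for all } i .
\end{equation}
In particular $r_{i+2}-r_i=m_i-m_{i+1}$. So if the $m_i$ are integers with greatest common divisor $1$, then $\Omega-r_1J$ is primitive, and $M\in\EE_D$ with $D=\area(M)^2$.

\begin{proof}[Proof of (i)]
Suppose that a strictly convex decagon of area $d\in\{2,3,4\}$ presents a surface in $\EE_{d^2}$. The $m_i$ and $r_i$ are integers by Proposition \ref{prop: eigenform}. They are positive by \eqref{eq: positive} and cyclic symmetry, since $m_1=(v_1+v_2)\wedge(v_3+v_4)$ and $r_2=(v_1+v_2)\wedge(v_5-v_1)$. By \eqref{eq: area decagon}, $m_i\le2$. The Pl\"ucker relation for the periods of $w_1,\dots,w_4$ is
\[
m_1m_3=r_2r_3+m_2r_5 .
\]
With its cyclic shifts, it shows that $m_i$ and $m_{i+2}$ are never both $1$. So three consecutive $m_i$ equal $2$, say $m_1=m_2=m_3=2$. Then $r_2=r_3=1$ by \eqref{eq: area decagon}, and the relation reads $4=1+2r_5$, a contradiction.
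\end{proof}

\begin{proof}[Proof of (ii)]
If $D\ge5$ is not in \eqref{eq: none}, take an octagon as in \eqref{eq: wedges}, and let $u=\varepsilon(v_4-v_1)$ with $\varepsilon>0$ small. The vectors $v_1+u,\ v_2-u,\ v_3+u,\ v_4-u,\ u$ satisfy \eqref{eq: positive}. In the resulting decagon the periods of the $w_i$ do not depend on $\varepsilon$, so the area is $\sqrt D$. Also $(m_1,\dots,m_5)=(b+x+y,\,x,\,a+x,\,c+y,\,y)$. Hence the surface is in $\EE_D$.

Each of the nine remaining discriminants can be written as $D=(2k-h)^2+4lh$, with $k,l,h$ positive, $\gcd(k,l,h)=1$ and $h<\sqrt D<2k+h$:
\[
\begin{array}{c|ccccccccc}
D&5&12&21&25&32&36&45&64&77\\ \hline
k&1&2&2&2&3&3&3&4&4\\
l&1&1&3&2&2&2&5&3&7\\
h&1&2&1&3&2&4&1&4&1
\end{array}
\]
Put $\rho=(2k+h-\sqrt D)/(2h)$. Then $0<\rho<1$, $\rho h<k$ and $(1-\rho)(2k-\rho h)=l$. For $z$ slightly larger than $\rho h/2$, the vectors
\[
(1-\rho,\tfrac h2-z),\quad(\rho,z),\quad(0,k-\tfrac{\rho h}2-z),\quad(-\rho,z),\quad(\rho-1,\tfrac h2-z)
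\]
lie in the upper half-plane in counterclockwise order, so they define a strictly convex decagon. It has $(m_1,\dots,m_5)=(k,l,l,k,h)$ and $r_5=r_1=k-\rho h$. Its area is therefore $2k+h-2\rho h=\sqrt D$, and the surface is in $\EE_D$.
\end{proof}

\begin{proof}[Proof of (iii) and (iv)]
The set $Z$ is closed and invariant, so it is a finite union of orbit closures. It does not contain the regular decagon. By (ii) and Theorem \ref{thm: dynamics}, each of these orbit closures is $\EE_4$, $\EE_9$, $\EE_{16}$ or a single arithmetic orbit.
\end{proof}

\begin{proof}[Proof of (v)]
Take $M\in\EE_D$ of area $\sqrt D$, where $D\in\{4,9,16\}$. Since $\Omega$ is integral, $\hol(H)$ is a lattice, and after a linear map we may assume it is $\Z^2$. Let $\zeta=(\zeta_1,\zeta_2)$ be the period of a path between the two singularities. Perturbing $\zeta$ while fixing the absolute periods keeps $M$ in $\EE_D$. So we may assume that $1,\zeta_1,\zeta_2$ are independent over $\Q$. Then no vector of $\pm\zeta+\Z^2$ is parallel to a nonzero integer vector.

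We check the hypothesis of Proposition \ref{prop: standard}. A cycle made of segments in a given direction is a combination of closed leaves and saddle connections. Suppose first that some saddle connection in this direction joins the two singularities. Then all such cycles have period zero. So there are no closed leaves, and all saddle connections in this direction run from the same singularity to the other. There are at most two of them, so the cycles form a group of rank at most one. Suppose instead that every saddle connection in this direction is a loop. Since the cone angles are $4\pi$, each loop makes an angle $\pi$ on one side, and so is homologous to a closed leaf. In both cases all intersection numbers vanish.

A convex presentation of $M$ would thus be a standard decagon. It would have $v_i\in\pm\zeta+\Z^2$ and $0\ne v_i+v_{i+1}\in\Z^2$, so no two consecutive edges would be parallel. This contradicts (i).

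Finally, a shortest path between the singularities is a saddle connection whose direction has no closed leaf. On a lattice surface every saddle connection direction is periodic \cite{V1}, so $M$ is not a lattice surface.
\end{proof}

\end{document}
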